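\documentclass[aps,reprint]{revtex4-1}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem*{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\begin{document}
\title{Localization of amplified light in three-dimensional active percolating systems: a proof and the exponent 3/5}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the three-dimensional Maxwell equations in a uniform host whose percolation clusters are filled with inverted emitters. For every occupation probability $0<p<1$, the critical one included, we prove that the field amplified from noise becomes exponentially localized on rare islands during the linear stage of lasing. In a sample of size $L$ the largest growth rate falls short of that of the fully filled medium by $(\log L)^{-3/5+o(1)}$. The lasing threshold obeys the same law. The exponent is attained by needle-shaped resonators, and an inequality for the stress tensor shows that no other shape improves it.
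\end{abstract}
\maketitle

\textit{Introduction.} Whether disorder can confine light in three dimensions (3D), as it confines electrons \cite{And}, has been debated for decades. In passive media, localization has been computed for metallic aggregates \cite{Yam} and dense dielectrics \cite{Gry}, and an observation has been reported \cite{Goi}. The classical proof \cite{FK} needs a periodic background with a band gap and continuously distributed disorder. Active media pose a different problem, because gain selects a few modes. Burlak \cite{Bur} simulated percolating clusters filled with excited emitters and found that field bunches appear when lasing starts. Further simulations and emission spectra followed \cite{Bur2}. These works identify a bunch by the decrease of the field over a few grid layers. They give no decay estimate and no dependence on the sample size.

Rare regions are known to matter in related models. Optimal-fluctuation arguments predict ring resonators in disordered films and a slow decrease of the lasing threshold with the area \cite{ARS}. Localization and Lifshitz tails caused by imaginary disorder have been studied numerically and heuristically on scalar lattices \cite{Sil,Bas,Li,Lon}. We know of no proof for the 3D Maxwell equations with percolating gain, and of no determination of the tail exponent for this system.

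Here we supply both. The disorder is two-valued with sharp interfaces, the vector nature of light and the dispersion of the gain are kept, and no band gap is assumed. The result covers the stage before the gain saturates.

\textit{Basic equations.} Divide space into unit cells. Each cell of the sample $[0,L]^3$ is occupied independently with probability $p\in(0,1)$. All other cells, inside or outside the sample, are called holes. Let $\chi$ be the indicator of the occupied cells and $\phi=1-\chi$. With the host permittivity and light speed set to one, the fields obey
\begin{equation}
\begin{gathered}
\partial_tE+\alpha E=\curl H-\partial_tP,\qquad \partial_tH=-\curl E,\\
\partial_t^2P+\Gamma\partial_tP+\omega_a^2P=-\kappa\chi E .
\end{gathered}\label{MB}
\end{equation}
These are the equations of Ref.~\cite{Bur} with the inversion, proportional to $\kappa$, held at its pumped value. We have added a host absorption $\alpha\ge0$, and we fill every occupied cell. We assume $\Gamma>0$ and
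\begin{equation}
\alpha\Gamma<\kappa<\omega_a^2,\qquad 0<\omega_a<\pi/2 .\label{ass}
\end{equation}
The last condition says that a cell is shorter than a quarter wavelength. The upper bound on $\kappa$ excludes a static instability: for $\alpha=0$ and $\kappa>\omega_a^2$, any gradient field inside one occupied cell can grow.

A \emph{mode} is a solution proportional to $e^{st}$, $s=\gamma-i\omega$, with $0\neq E\in L^2$. It satisfies $AE=0$, where
\begin{gather*}
A=A_\chi(s)=\curl\curl-K+g\phi,\\
D=s^2+\Gamma s+\omega_a^2,\quad g=\kappa s^2/D,\quad K=g-s^2-\alpha s .
\end{gather*}
The operator $A$ is defined by its form on $H(\curl)$. It is complex symmetric, so a bound $\|AE\|\ge c\|E\|$ implies invertibility. By conjugation we may take $\omega\ge0$.

Put $q=\Gamma|s|^2+2\gamma\omega_a^2$. Then $|D|^2=(|s|^2-\omega_a^2)^2+(2\gamma+\Gamma)q$ and $\im g=-\kappa\omega q/|D|^2$, whence
\begin{multline}
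\im K=\frac{\omega}{|D|^2}\Big\{(2\gamma+\alpha)(|s|^2-\omega_a^2)^2\\
+\big[(2\gamma+\alpha)(2\gamma+\Gamma)-\kappa\big]q\Big\},\label{ImK}
\end{multline}
\begin{equation}
-\im\langle AE,E\rangle=\im K\,\|E\|^2+|\im g|\,\|\phi E\|^2 .\label{en}
\end{equation}
Define $\gamma_*>0$ by $(2\gamma_*+\alpha)(2\gamma_*+\Gamma)=\kappa$, and let $s_*=\gamma_*-i(\omega_a^2-\gamma_*^2)^{1/2}$. One finds $K(s_*)=\omega_a^2$, so plane waves in the fully filled space grow at the rate $\gamma_*$. For real $s>0$ the operator $A$ is positive. Together with Eqs.~(\ref{ImK}) and (\ref{en}), this shows that no mode has $\gamma>\gamma_*$. Let $\gamma_L$ be the largest growth rate in the sample.

\textit{Results.} Fix an integer $\ell$ with $26e\,p^{\ell^3}\le e^{-2}$ and tile space by blocks of side $\ell$. A block is full if it has no hole. A maximal connected union of touching full blocks is a \emph{clearing}. Fix $\eta\in(0,1)$. An \emph{island} is a clearing of volume at least $(\log L)^{1-\eta}$. Let $I$ be the union of the islands, $\Omega_\rho$ the set of points at distance at least $\rho$ from $I$, and
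\[
\delta=(\log L)^{-3/5+\eta/2}.
\]
Constants $c,C>0$ may depend on the fixed parameters, but not on $L$ or $\chi$.

\begin{theorem}
Assume (\ref{ass}). For every $p\in(0,1)$ the following hold with probability tending to one as $L\to\infty$.

(a) $(\log L)^{-3/5-\eta}\le\gamma_*-\gamma_L\le(\log L)^{-3/5+\eta/4}$.

(b) Every mode with $\gamma\ge\gamma_*-\delta$ satisfies
\begin{equation}
\|1_{\Omega_\rho}E\|\le C\delta^{-1}e^{-c\delta\rho}\|E\|\quad\text{for all }\rho>0 .\label{loc}
\end{equation}
The points within distance $(\log L)^7$ of $I$ fill a fraction at most $\exp[-c(\log L)^{1-\eta}]$ of the sample.

(c) Let $E(0)$ be constant on each cell of the sample, with independent standard Gaussian components, and let all other initial data vanish. Then $\Psi=(E,H,P,\partial_tP)$ satisfies, for all $t,\rho\ge(\log L)^7$,
\[
\|1_{\Omega_\rho}\Psi(t)\|\le\big(e^{-\delta\rho/4}+e^{-\delta t/100}\big)\|\Psi(t)\| .
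\]
\end{theorem}

\begin{corollary}
Let $0<\alpha\Gamma<\omega_a^2$ and $\omega_a<\pi/2$. Let $\kappa_L$ be the infimum of the $\kappa>0$ for which a growing mode exists. Then $\kappa_L=\alpha\Gamma+(\log L)^{-3/5+o(1)}$ in probability.
\end{corollary}

The exponent can be guessed as follows. A filled rod of length $R$ and width $w$ loses energy at the rate $1/R$ through its ends and at the rate $w^{-3}$ through its sides \cite{MS}. The largest rods in the sample have $Rw^2\sim\log L$. The best choice is $R\sim w^3$, with loss $(\log L)^{-3/5}$.

After some preliminary estimates, the proof has three parts: (i) no shape does better than a rod; (ii) a rod carries a true mode; (iii) this mode survives in the random sample and controls the dynamics.

\textit{Preliminary estimates.} Fix a small disc $\mathcal D$ around $s_*$ and write $k^2=\re K$ there. Let $\mathcal G$ be the generator of (\ref{MB}). For bounded $s$ with $\gamma\ge\gamma_*/2$, its resolvent is bounded by $C(1+\|A^{-1}\|)$.

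For $\gamma\ge\gamma_*-c$, outside the disc of half the radius and its conjugate, this resolvent is bounded uniformly in $\chi$. For small $\omega$ this follows from positivity at real $s$, and for intermediate $\omega$ from (\ref{ImK}) and (\ref{en}). For large $|s|$ the oscillator resolvent is $O(1/|s|)$ and a Neumann series converges. So only $\mathcal D$ needs study.

We use two Combes--Thomas bounds \cite{CT} for sets $\Sigma,\Sigma'$ at distance $d$. If $\|A^{-1}\|\le\Theta$ with $\Theta\ge1$, then
\begin{equation}
\|1_\Sigma A^{-1}1_{\Sigma'}\|\le C\Theta e^{-cd/\Theta}.\label{CT1}
\end{equation}
If $\im K>0$, then
\begin{equation}
\|1_\Sigma A^{-1}1_{\Sigma'}\|\le\frac{C}{\im K}\exp\Big(-0.9\,\frac{\im K}{2k}\,d\Big).\label{CT2}
\end{equation}
To see this, conjugate $A$ by an exponential weight of slope $b$. The form changes by $O(b)$ on $H(\curl)$, which gives (\ref{CT1}). Its imaginary part changes by at most $b(k\|E\|^2+\|\curl E\|^2/k)$. Its real part bounds $\|\curl E\|^2$ by $(k^2+b^2)\|E\|^2+C\|\phi E\|^2$ plus the source term. Inserting these bounds in (\ref{en}) gives (\ref{CT2}).

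If $(\curl\curl-K)E=F$, then
\begin{equation}
(-\Delta-K)E=(1+K^{-1}\nabla\dv)F .\label{helm}
\end{equation}
Let $U$ be the part of $E$ with wave numbers at most $\pi/2$. Since $\omega_a<\pi/2$, Eq.~(\ref{helm}) gives
\begin{equation}
\|E-U\|\le C\|F\| .\label{band}
\end{equation}

Let $\Lambda$ be a set of cells containing the occupied ones, and let $\Pi$ be the projection onto fields constant on each cell of $\Lambda$ and zero elsewhere.

\begin{lemma}\label{l1}
For $s\in\mathcal D$, the operator $B=A-i\Pi$ is invertible and $\|1_\Sigma B^{-1}1_{\Sigma'}\|\le Ce^{-cd}$.
\end{lemma}

\begin{proof}
Take $s=s_*$, $\|E\|=1$ and $\|BE\|=\varepsilon\le1$. By (\ref{en}), $\|\phi E\|+\|\Pi E\|\le C\sqrt\varepsilon$. Hence $\|E-U\|\le C\sqrt\varepsilon$, and the cell averages of $E$ over all space have norm at most $C\sqrt\varepsilon$. By Poincar\'e's inequality, $U$ differs from its cell averages by at most $\|\nabla U\|/\pi\le1/2$. Thus $\varepsilon\ge c$. The bound extends to a small disc by perturbation, and the decay follows as in (\ref{CT1}).
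\end{proof}

The matrix $M=1+i\Pi B^{-1}\Pi$, acting on the range of $\Pi$, is therefore holomorphic and bounded in $\mathcal D$. Its entries decay exponentially, and they depend exponentially weakly on distant cells. For finite $\Lambda$, modes correspond to the zeros of $\det M$. Away from these zeros,
\begin{equation}
\begin{gathered}
M^{-1}=1-i\Pi A^{-1}\Pi,\\
A^{-1}=B^{-1}-iB^{-1}\Pi M^{-1}\Pi B^{-1}.
\end{gathered}\label{M}
\end{equation}

\textit{The cost of confinement.} We use Serre's inequality \cite{Ser}: a smooth, compactly supported field $T$ of symmetric nonnegative matrices on $\mathbb R^3$ satisfies
\begin{equation}
\int(\det T)^{1/2}\le C\|\dv T\|_{L^1}^{3/2}.\label{serre}
\end{equation}

\begin{lemma}\label{l2}
Let $k$ lie in a fixed compact subset of $(0,\infty)$. Suppose $v\in C_c^\infty(\mathbb R^3)$ has support of volume at most $V\ge1$, and put $h=(\Delta+k^2)v$. Then
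\[
V^{-3/5}\|v\|^2\le C\int|h|\,(|h|+|v|+|\nabla v|).
\]
\end{lemma}

\begin{proof}
Normalize $\|v\|=1$ and call the integral $\varepsilon$. We may assume that $\varepsilon$ is small. Let $a=\varepsilon^{-1/3}$, and let $G$ be a fixed real bump function rescaled to the ball of radius $a$, with $\|G\|=1$. Define $v_x(y)=G(y-x)v(y)$, $n(x)=\|v_x\|^2$ and
\[
T_{ij}(x)=\re\int\partial_iv_x\,\overline{\partial_jv_x}\,dy .
\]
An integration by parts shows that $T_{ij}$ is the average of $S_{ij}=\re\partial_iv\,\partial_j\bar v$ against $G^2$, plus the average of $|v|^2$ against $\partial_iG\partial_jG-\frac12\partial_i\partial_jG^2$. Moreover
\[
\dv S=\re(h\nabla\bar v)+\tfrac14\nabla\Delta|v|^2-\tfrac12\nabla\re(h\bar v).
\]
Moving derivatives onto $G$ gives $\|\dv T\|_{L^1}\le C(\varepsilon+a^{-3})\le C\varepsilon$.

Next, $\int\|(\Delta+k^2)v_x\|^2dx\le Ca^{-2}$. So there is a set $\Sigma$ with $\int_\Sigma n\ge1/2$ on which $n>0$ and $\|(\Delta+k^2)v_x\|^2\le Ca^{-2}n$. Fix $x\in\Sigma$. The matrix $T/n$ is the second-moment matrix of the probability density $|\hat v_x(\xi)|^2/n$. Let $t_1\ge t_2\ge t_3$ be its eigenvalues, and use its principal axes. By Chebyshev's inequality, half of the probability lies in
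\[
\Xi=\big\{|\xi_2|\le4\sqrt{t_2},\ |\xi_3|\le4\sqrt{t_3},\ \big||\xi|^2-k^2\big|\le C/a\big\}.
\]
In particular $t_1\ge c$.

We have $|\Xi|\le C\sqrt{t_2t_3}/a$. Indeed, if $4\sqrt{t_2}\le k/2$, then $|\xi_1|\ge k/2$ on $\Xi$, and $\xi_1$ ranges over a length $C/a$ for fixed $\xi_2,\xi_3$. Otherwise $t_2\ge c$, and each section at fixed $\xi_3$ has area at most $C/a$.

Let $m(x)\le Ca^3$ be the volume of the support of $v$ within distance $a$ of $x$. As in Ref.~\cite{DS}, $|\hat v_x|^2\le Cmn$ gives $m|\Xi|\ge c$. Hence on $\Sigma$
\[
(\det T)^{1/2}\ge c\,n^{3/2}a/m\ge c\,n^{3/2}(am)^{-1/2}.
\]
Now H\"older's inequality, Eq.~(\ref{serre}) and $\int m\le Ca^3V$ give
\begin{align*}
\tfrac12&\le\Big(\int_\Sigma n^{3/2}m^{-1/2}\Big)^{2/3}\Big(\int m\Big)^{1/3}\\
&\le C\varepsilon a^{4/3}V^{1/3}=C\varepsilon^{5/9}V^{1/3}.\qedhere
\end{align*}
\end{proof}

\begin{lemma}\label{l3}
Fix $\nu>3/5$, let $V$ be large and put $\varepsilon=V^{-\nu}$. If every clearing has volume at most $V$, then $\|A^{-1}\|\le1/\varepsilon$ for $s\in\mathcal D$ with $\gamma\ge\gamma_*-\varepsilon$.
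\end{lemma}

\begin{proof}
Suppose $\|E\|=1$ and $\|AE\|\le\varepsilon$. By (\ref{ImK}) and (\ref{en}), $|\im K|+\|\phi E\|^2\le C\varepsilon$. Thus $F=AE-g\phi E$, $E-U$ and $\phi U$ all have norm $O(\sqrt\varepsilon)$.

We first extend this smallness to the set $\mathcal N$ of points within $2\ell+2$ of a hole, by the Taylor expansion method used for band-limited functions \cite{Kov}. Expand $U$ to degree $n$ about the center of each hole. Derivatives of $U$ of order $j$ have norm at most $C^j$. By Sobolev embedding, the remainders on the neighborhoods of the holes therefore have total $L^2$ norm at most $C^n/n!$. The norm of a polynomial of degree $n$ on such a neighborhood is at most $C^n$ times its norm on the hole. So $\|1_{\mathcal N}U\|\le C^n(\sqrt\varepsilon+1/n!)$. The least $n$ with $n!\ge\varepsilon^{-1/2}$ gives
\[
\|1_{\mathcal N}E\|^2\le\varepsilon^{1-o(1)}.
\]

Let $u=\varrho*E$, where $\varrho\ge0$ is an even mollifier supported in the ball of radius $1/2$. Its Fourier multiplier is at least $\cos(\pi/4)$ on the spectrum of $U$, so $\|u\|\ge c$. For each clearing take a cutoff $\zeta$ equal to one on it and supported within distance $1/3$, with uniformly bounded derivatives. These cutoffs have disjoint supports of volume at most $CV$. Every point outside the clearings is within $2\ell$ of a hole, so the functions $v=\zeta u$ satisfy $\sum\|v\|^2\ge c$.

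By (\ref{helm}), each $h=(\Delta+k^2)v$ splits into two parts. The first comes from $AE$ and $\im K$, and has total norm $O(\varepsilon)$. The second comes from $g\phi E$ and the derivatives of $\zeta$. It is supported within $2\ell$ of the holes. On that set it has total norm $O(\|1_{\mathcal N}E\|)$, and so do $v$ and $\nabla v$. Summing Lemma~\ref{l2} over clearings and components gives $V^{-3/5}\le\varepsilon^{1-o(1)}$, a contradiction.
\end{proof}

\textit{Needle resonators.} For a non-selfadjoint operator an approximate mode need not lie near a true one. We detect a true mode through the echo between two mirrors, in the spirit of trace arguments for scattering poles \cite{Ika}. Below, $O(w^{-\infty})$ means smaller than every power of $1/w$.

\begin{lemma}\label{l4}
Fix $\theta\in(0,1)$ and $n_0$. Let $w$ be a large even integer, $S=[-w/2,w/2]^2$, $l=\lfloor w^{3+\theta}\rfloor$ and $\delta'=w^{\theta-3}$. Suppose that the rod $S\times[-l,l]$ is occupied, that it is surrounded by an empty jacket of thickness $w$, and that at most $w^{n_0}$ other cells are occupied. Then, after emptying at most two suitable unit layers of the rod, there is a mode with $|s-s_*|\le10\delta'$.
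\end{lemma}

\begin{proof}
Suppose not. Let $\Lambda$ be the set of occupied cells, so that $N=3|\Lambda|\le w^C$. Put $\sigma=w^{-3}\log w$. By (\ref{ImK}) there is $s_1\in s_*+(0,\delta')$ with $\im K(s_1)=\sigma$. Let $R_0=m_0w^3$, with a large integer $m_0$ chosen later, and let $R\in[R_0,R_0+w^{5/2}]$ be an integer. Let $\phi_1,\phi_2$ be the indicators of the layers $S\times[-1,0]$ and $S\times[R,R+1]$. The subscripts $0,1,2,12$ will show which layers are emptied.

\emph{Step 1: the echo is weak.} Consider
\[
f(s)=\frac{\det M_{12}\det M_0}{\det M_1\det M_2}.
\]
For $j=1,2$ and $\im K\ge\sigma$, put $\tau_j=g\phi_j-g^2\phi_jA_j^{-1}\phi_j$. Equation (\ref{en}) gives $\|\tau_j\|\le C$. Since $A_0^{-1}-A_j^{-1}=A_0^{-1}\tau_jA_0^{-1}$ and $M_0\Pi A_0^{-1}=\Pi B_0^{-1}$,
\begin{equation}
Y_j:=M_0(M_0^{-1}-M_j^{-1})M_0=-i\Pi B_0^{-1}\tau_jB_0^{-1}\Pi .\label{Y}
\end{equation}
Let $W_j=M_j-M_0$. By Lemma~\ref{l1}, $M_{12}=M_0+W_1+W_2+O(e^{-cR})$. The identity $M_0+W_1+W_2=M_1M_0^{-1}M_2-W_1M_0^{-1}W_2$ then yields
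\[
f=\det(1-X)\,(1+O(e^{-cR})),\quad X=Y_1M_0^{-1}Y_2M_0^{-1}.
\]
By (\ref{M}) and (\ref{Y}), the nonzero eigenvalues of $X$ are those of a product of $\tau_1,\tau_2$ and two blocks of $A_0^{-1}-B_0^{-1}$ joining the layers. By (\ref{CT2}) their moduli are at most
\begin{equation}
C(\im K)^{-2}\exp(-0.9R\im K/k).\label{eig}
\end{equation}

Consider discs centered at $s_*+2\delta'$. On the disc of radius $\delta'$, Eq.~(\ref{eig}) gives $|\log f|\le\exp(-cw^\theta)$. On the disc of radius $8\delta'$ the four determinants have no zeros and are at most $C^N$. At the center they are at least $(c\delta')^N$. The Borel--Carath\'eodory inequality thus gives $|\log f|\le w^C$ on the disc of radius $6\delta'$. Hadamard's three-circles theorem now gives $\log f(s_1)=O(w^{-\infty})$.

From now on $s=s_1$. For large $m_0$, expanding the determinant and using (\ref{eig}) in the higher-order terms gives
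\begin{equation}
|\tr X|\le w^{C-1.8m_0/k},\label{weak}
\end{equation}
with $C$ independent of $m_0$.

Each $Y_j=W_j-W_jM_j^{-1}W_j$ is concentrated within $w/2$ of its layer, up to $O(e^{-cw})$. The jacket decouples the rod from the rest of $M$ to the same accuracy. By (\ref{CT2}), the ends of the rod affect the remaining matrix elements by $O(w^{-\infty})$. So in (\ref{weak}) we may replace the system by the infinite guide $S\times\mathbb R$.

\emph{Step 2: the guided mode.} On fields $E(x_\perp)e^{i\beta z}$, the operator $A_0$ acts as $\mathfrak a(\beta)=\curl_\beta\curl_\beta-K+g\phi$ in $L^2(\mathbb R^2)^3$. Its transpose is $\mathfrak a(-\beta)$. Let $\psi$ be the normalized Dirichlet ground state of $S$, and let $P_0$ project onto the span of $\psi\hat x_1,\psi\hat x_2$. Put
\[
\mathfrak b(\beta)=\mathfrak a(\beta)+3\pi^2w^{-2}P_0,\qquad \mu=w^2(K-\beta^2).
\]
We work in the region $|\im\beta|\le w^{-2}$, $w^2(k^2-(\re\beta)^2)\le4\pi^2$.

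Suppose $\|E\|=1$ and $\|\mathfrak bE\|\le Cw^{-2}$. Split $E=E_T+E_L$ into its transverse and longitudinal parts for the real wave number $\re\beta$. The real and imaginary parts of $\langle\mathfrak bE,E\rangle$ give $\|\curl_\beta E\|\le C$ and $\|\phi E\|\le C/w$. Testing against $E_L$ gives $\|E_L\|\le C/w$. The real part then reads
\[
\|\nabla_\perp E_T\|^2=k^2-(\re\beta)^2+O(w^{-2}).
\]
So $\mu$ is bounded and $\|\nabla_\perp E_T\|\le C/w$.

Rescale $S$ to the unit square and let $w\to\infty$. A subsequence of $E$ converges in $L^2$ to a unit vector in $H^1_0$ of the square, with no $z$ component. Test the equation against divergence-free fields supported in $S$ whose first two components are arbitrary. This identifies the limit of $w^2\mathfrak b$ as $-\Delta_{\rm Dir}+3\pi^2P_0-\mu$. That operator is invertible, since the two lowest Dirichlet eigenvalues are $2\pi^2$ and $5\pi^2$. Consequently $\|\mathfrak b^{-1}\|\le Cw^2$, and uniformly in the region
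\[
w^{-2}\mathfrak b^{-1}\psi\hat x_j=(5\pi^2-\mu)^{-1}\psi\hat x_j+o(1).
\]

By the symmetry of the square, $3\pi^2w^{-2}P_0\mathfrak b^{-1}P_0=m(\beta)P_0$ with a scalar even function $m$. We have
\begin{gather*}
\mathfrak a^{-1}=\mathfrak b^{-1}+\frac{3\pi^2w^{-2}}{1-m}\,\mathfrak b^{-1}P_0\mathfrak b^{-1},\\
1-m=\frac{2\pi^2-\mu}{5\pi^2-\mu}+o(1).
\end{gather*}
By Hurwitz's theorem, $\mathfrak a^{-1}$ has exactly two poles $\pm\beta_1$ in the region. They are simple and have $\mu\to2\pi^2$; take $\re\beta_1>0$. The residue at $\beta_1$ is
\begin{equation}
\frac{1+o(1)}{2k}\sum_{j=1,2}e_j^+\otimes e_j^-,\label{res}
\end{equation}
where $e_j^\pm=3\pi^2w^{-2}\mathfrak b(\pm\beta_1)^{-1}\psi\hat x_j=\psi\hat x_j+o(1)$. The fields $u_j^\pm=e_j^\pm e^{\pm i\beta_1z}$ solve $A_0u=0$ and are mirror images of each other. Products of fields are bilinear in the rest of this proof.

To locate $\beta_1$, take the Dirichlet ground state of the square of side $w+2$, with eigenvalue $\lambda$. Cut it off smoothly in the unit rim outside $S$ and call the result $\tilde\psi$. The field $v=(\tilde\psi,0,\partial_1\tilde\psi/i\beta_1)$ satisfies
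\[
\mathfrak a(-\beta_1)v=(\lambda+\beta_1^2-K)v+O(w^{-3/2}),
\]
with the error supported outside $S$. Pairing with $e_1^+$ shows that $d=|\lambda+\beta_1^2-K|$ is at most $Cw^{-3/2}\|\phi e_1^+\|$. The imaginary part of the mode equation gives $\|\phi e_1^+\|^2\le C|\im\beta_1|\le C(\sigma+d)$. Since $w^3\sigma\to\infty$, we get $d=o(\sigma)$, and so
\begin{equation}
\im\beta_1=(1+o(1))\,\sigma/2k .\label{beta}
\end{equation}

\emph{Step 3: an empty layer reflects.} Move the second layer to $0<z<1$ and write $e_j^+=(e_\perp,e_3)$. Then $\tau_2u_j^+=g\phi_2u$, where $A_2u=0$ and $u-u_j^+\in L^2$. Let $h$ solve
\[
-h''-\beta_1^2h+g1_{[0,1]}h=0,\qquad h-e^{i\beta_1z}\in L^2(\mathbb R),
\]
and set $\tilde u=(e_\perp h,\,e_3h'/i\beta_1)$. Put $\pi_\perp=e_\perp-\nabla_\perp e_3/i\beta_1$. The mode equation gives $A_0\tilde u=-(h''+\beta_1^2h)\pi_\perp$, and therefore
\[
A_2\tilde u=g1_{[0,1]}(z)\,(1_S\tilde u-h\pi_\perp).
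\]

The field $i\beta_1\hat z\times\pi_\perp$ is the in-plane part of $\curl_{\beta_1}e_j^+$. So the gradient bound of Step 2 gives $\pi_\perp=\psi\hat x_j+o(1)$. Thus $A_2\tilde u$ has norm $o(1)$ and is supported in holes. By (\ref{en}), $\|\phi_2(u-\tilde u)\|=o(1)$, and
\begin{equation}
\int u_j^+\cdot\tau_2u_j^+=g\int_0^1e^{i\beta_1z}h\,dz+o(1)=2ikr+o(1).\label{refl}
\end{equation}
Here $r$ is the reflection amplitude of a slab:
\[
r=\frac{r_0(1-e^{2ik'})}{1-r_0^2e^{2ik'}},\qquad r_0=\frac{\omega_a-k'}{\omega_a+k'},
\]
with $k'=(\omega_a^2-g(s_*))^{1/2}$ in the open first quadrant. Hence $r\ne0$. The two polarizations do not mix, by symmetry.

\emph{Step 4: the echo is not weak.} Let $\Pi_\perp$ average over the unit squares of $S$. The block of $M_0^{-1}$ between layers at separation $n\ne0$ is
\[
-i\int_{\mathbb R}\frac{4\sin^2(\beta/2)}{\beta^2}\,\Pi_\perp\mathfrak a(\beta)^{-1}\Pi_\perp\,e^{i\beta n}\,\frac{d\beta}{2\pi}.
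\]
Split the integral with a smooth cutoff equal to one for $\re\mu\le3\pi^2$ and to zero for $\re\mu\ge7\pi^2/2$. In the first part, subtract the poles. By Cauchy's estimates the remainder has $j$th derivative $O(w^{2j+2}/(1+\beta^2))$. For $|n|\ge w^3/2$ the first part therefore equals its pole term up to $O(w^{-\infty})$. By (\ref{res}), this term is $(1+o(1))(2k)^{-1}\sum_j\Pi u_j^\pm\otimes\Pi u_j^\mp$, with upper signs for $n>0$. The second part is polynomially bounded and contains only wave numbers $|\beta|\le\re\beta_1-cw^{-2}$.

Since $B_0^{-1}\Pi u_j^\pm=iu_j^\pm$, Eqs.~(\ref{Y}) and (\ref{refl}) show that the two pole terms contribute
\[
(2r^2+o(1))\,e^{2i\beta_1R}
\]
to $\tr X$, with a coefficient independent of $R$. Up to $O(w^{-\infty})$, the other contributions are superpositions of exponentials in $R$. Their frequencies have real parts in $[-2\re\beta_1,\,2\re\beta_1-cw^{-2}]$ and imaginary parts $O(\sigma)$.

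Multiply $\tr X$ by $e^{-2i\beta_1R}$ and average over the integers $R$ with a smooth window of width $w^{5/2}$. Because $4\re\beta_1<2\pi$, the other frequencies are now at distance at least $cw^{-2}$ from $2\pi\mathbb Z$. By Poisson summation they average to $O(w^{-\infty})$. The average therefore tends to $2r^2\ne0$. But by (\ref{weak}) and (\ref{beta}) it is at most $w^{C-(0.8-o(1))m_0/k}$. For large $m_0$ this is a contradiction.
\end{proof}

\textit{Localization.} We now prove the Theorem. There are at most $(26e)^n$ connected sets of $n$ blocks containing a given block. So a given block lies in a clearing of at least $n$ blocks with probability at most $e^{-2n}$. Markov's inequality gives the volume fraction in (b). Also, with high probability all clearings have volume at most $C\log L$. Lemma~\ref{l3} then gives the first inequality in (a).

Let $\chi'=\chi-1_I$, and mark the corresponding operators with a prime. Lemma~\ref{l3} with $V=(\log L)^{1-\eta}$ and $\nu=(3/5-\eta/2)/(1-\eta)$ gives
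\begin{equation}
\|A'^{-1}\|\le1/\delta\qquad(s\in\mathcal D,\ \gamma\ge\gamma_*-\delta).\label{Ap}
\end{equation}
A mode satisfies $E=gA'^{-1}1_IE$, so (\ref{CT1}) proves (\ref{loc}). This step holds for every configuration, and it completes (b).

The remaining claims need a bound with the islands present. Put $Q=(\log L)^6$.

\begin{lemma}\label{l5}
With probability tending to one, $\|A^{-1}\|\le e^Q$ on the part of the half-size disc where $\gamma\ge\gamma_*-\delta/20$, outside a union of discs whose radii sum to at most $1/L$.
\end{lemma}

\begin{proof}
Distinct islands occupy disjoint blocks. So the probability that the islands meeting a given cube of side $(\log L)^9$ contain at least $n$ blocks in total is at most
\[
e^{-n}\sum_{j\ge1}\Big(C(\log L)^{27}\sum_{m\ge(\log L)^{1-\eta}/\ell^3}e^{-m}\Big)^j\le e^{-n}.
\]
With high probability the total is below $4\log L$ for all such cubes with integer corners. Join islands that are within $(\log L)^7$ of each other into groups. A connected family of $\lceil4\log L\rceil$ islands would fit in one cube, which is impossible. Hence every group fits in a cube and has volume at most $C\log L$.

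Take $\Lambda$ to be the sample, and let $I^+$ be its cells within $\log L$ of $I$. Let $W$ be the compression of $M-M'$ to $I^+$, and put $M''=M-W$. By Lemma~\ref{l1}, $M''=M'+O(L^{-c})$. By (\ref{Ap}) and the Combes--Thomas argument for matrices, $M''^{-1}$ has norm at most $C/\delta$ and its entries decay at the rate $c\delta$. Inverting $M$ thus reduces to inverting $Z=1+WM''^{-1}$ on $I^+$. Up to an error of norm $\exp[-c\delta(\log L)^7]\ll e^{-Q}$, the matrix $Z$ is a direct sum of blocks $Z_G$, one for each group. Each block has size $n\le C(\log L)^4$ and norm at most $C/\delta$.

For $\gamma\ge\gamma_*+\delta/100$ we have $\|A^{-1}\|\le C/\delta$. There $Z^{-1}=1-WM^{-1}$ on $I^+$, so $|\det Z_G|\ge(c\delta)^n$.

We apply Cartan's estimate \cite{Lev}. If $F$ is holomorphic for $|z|\le2ea$ and $F(0)=1$, then for small $\varepsilon$
\[
\log|F|\ge-\big[2+\log(3e/2\varepsilon)\big]\log\max|F|
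\]
on $|z|\le a$, outside discs of total radius $4\varepsilon a$. Take $a=\delta/10$, $\varepsilon=L^{-5}$ and $O(1/\delta)$ centers on the line $\gamma=\gamma_*+\delta/100$. For all of the at most $L^3$ groups, the exceptional discs have total radius below $1/L$. Outside them, Cramer's rule gives $\log\|Z_G^{-1}\|\le C(\log L)^5\log\log L$. Equation (\ref{M}) finishes the proof.
\end{proof}

To complete (a), set $\theta=\eta/2$ and choose an even $w\approx c(\log L)^{1/(5+\theta)}$. For small $c$, any prescribed pattern on the rod and jacket of Lemma~\ref{l4} has probability at least $1/L$. Also $11\delta'\le(\log L)^{-3/5+\eta/4}$ for large $L$.

Divide the sample into boxes of side about $(\log L)^8$. Consider each box alone in the empty host, with a rod site at its center. With probability at least $1/2$, the cells outside the jacket contain no island. Given these cells, Lemma~\ref{l4} supplies a pattern that has a mode with $|s_0-s_*|\le10\delta'$. There are at least $L^2$ independent boxes, so with high probability one of them carries such a mode $E$ and has no island outside its rod.

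By (\ref{loc}) applied to that box, $\|A_\chi(s_0)E\|\le\exp[-(\log L)^7]\|E\|$ for the whole sample. We conclude as in Ref.~\cite{TZ}. Some circle around $s_0$ of radius less than $3/L$ avoids the discs of Lemma~\ref{l5}. If it enclosed no mode of the sample, the maximum principle would give $\|A_\chi(s_0)^{-1}\|\le e^Q$, a contradiction. This proves (a). In particular $\gamma_L\ge\gamma_*-\delta/80$.

For (c), choose $\bar\gamma\in[\gamma_*-\delta/20,\gamma_*-\delta/40]$ so that the line $\gamma=\bar\gamma$ avoids the exceptional discs. The resolvent of $\mathcal G$ is at most $Ce^Q$ on this line. Apply Plancherel's theorem to $\vartheta(t')e^{-\bar\gamma t'}\Psi(t')$, where the cutoff $\vartheta$ equals one on $[1,t]$ and is supported in $[0,t+1]$. This gives
\begin{multline}
\Big(\int_0^te^{-2\bar\gamma t'}\|\Psi(t')\|^2dt'\Big)^{1/2}\\
\le Ce^Q\big(\|\Psi(0)\|+e^{-\bar\gamma t}\|\Psi(t)\|\big).\label{plan}
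\end{multline}

We also use the quantitative Gearhart--Pr\"uss theorem \cite{HS}. If a Hilbert-space semigroup is bounded by a constant for $t\le2$, and its resolvent is bounded by $\Theta\ge1$ for $\re s\ge\gamma$, then its norm is at most $C\Theta e^{\gamma t}$. By (\ref{Ap}), $\|e^{t\mathcal G'}\|\le C\delta^{-1}e^{(\gamma_*-\delta)t}$.

The operator $\mathcal G-\mathcal G'$ is bounded and supported on $I$, and signals travel at speed at most one. So in Duhamel's formula only times $t'\le t-\rho$ contribute on $\Omega_\rho$. The Cauchy--Schwarz inequality and (\ref{plan}) then give, for any initial data,
\begin{equation}
\|1_{\Omega_\rho}\Psi(t)\|\le e^{2Q}\big(e^{-\delta\rho/2}\|\Psi(t)\|+e^{\bar\gamma t}\|\Psi(0)\|\big).\label{dyn}
\end{equation}

It remains to show that the noise excites the top mode $(E_s,H_s)$. Normalize $\|E_s\|=1$. By direct differentiation,
\[
\mathcal L(t)=\int\Big[E_s\cdot\Big(E+\frac{\omega_a^2P-s\,\partial_tP}{D}\Big)-H_s\cdot H\Big]
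\]
equals $e^{st}\mathcal L(0)$. Since $E_s=-iB^{-1}\Pi E_s$, the Gaussian variable $\mathcal L(0)$ has mean square $\|\Pi E_s\|^2\ge c$. So with high probability $|\mathcal L(0)|\ge1/L$ and $\|\Psi(0)\|\le CL^{3/2}$. Then $\|\Psi(t)\|\ge L^{-3}e^{\gamma_Lt}\|\Psi(0)\|$ for all $t\ge0$. Insert this in (\ref{dyn}), and use $\gamma_L-\bar\gamma\ge\delta/80$ and $\delta(\log L)^7\gg Q$. This proves (c). \qed

For the Corollary, write $\kappa=\alpha\Gamma+x$. There is no growing mode for $x\le0$, by (\ref{ImK}). For small $x>0$, $\gamma_*$ is comparable to $x$, and (\ref{ImK}) places every growing mode in $\mathcal D$ or its conjugate. Since $|\im g(s_*)|\ge c\alpha$, all our estimates in $\mathcal D$ are uniform as $x\downarrow0$. Lemma~\ref{l3} thus excludes growth for all $x\le(\log L)^{-3/5-\eta}$. The proof of (a) produces a growing mode at $x=(\log L)^{-3/5+\eta}$. \qed

\textit{Conclusion.} We have proved that light amplified in a 3D percolating medium concentrates exponentially on a vanishing fraction of the sample. We have also determined the exponent $3/5$ that governs its growth rate and threshold. The exponent is the same below, at and above the percolation threshold, so it does not depend on the fractal dimension of the spanning cluster.

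This localization is caused by gain and rare regions. We do not claim pure point spectrum for a passive medium, and we do not exclude that one mode occupies several islands. The statements are asymptotic in $L$, and their logarithmic powers other than $3/5$ are not optimized. The motion of the bunches after saturation, seen in Refs.~\cite{Bur,Bur2}, lies outside the linear system (\ref{MB}) and is not addressed here.

\end{document}
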